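# Realizing Temporal Reachability Graphs in Almost Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability Graph Realizability asks whether a given digraph is the reachability graph of a temporal graph. For undirected temporal graphs, Erlebach, Michail, and Morawietz solved the problem in $k^{O(k^2)}n^{O(1)}$ time, where $k$ is the feedback edge set number of the solid graph, that is, the graph of mutually reachable pairs. We improve this to $2^{O(k\log\log k)}+n^{O(1)}$ for all six versions of the problem, and to $2^{O(k)}+n^{O(1)}$ if the solid graph has bounded clique number. We also prove their conjecture that the problem has a kernel with $O(k)$ vertices. The main ingredient is a counting theorem: a digraph with $m$ solid edges contains only $2^{O(m\log\log m)}$ reachability graphs.

## 1 Introduction

In a temporal graph, each edge carries a set of time labels, and a temporal path must traverse its edges in chronological order. The reachability graph has an arc $(u,v)$ whenever a temporal path leads from $u$ to $v$. Casteigts, Corsini, and Sarkar [4] asked how hard it is to recognize such digraphs. For undirected temporal graphs, this problem is called Undirected Reachability Graph Realizability (URGR). It has six versions, depending on the kinds of paths and labelings that are allowed.

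Erlebach, Michail, and Morawietz [6] showed that all six versions are NP-complete. Their main algorithmic result concerns the *solid graph* of the input, in which two vertices are adjacent if the input has both arcs between them. Let $k$ be its feedback edge set number. They solve URGR in $k^{O(k^2)}n^{O(1)}$ time. In the full version of their paper, they conjecture that there is a kernel with $O(k)$ vertices and solid edges, which would give $2^{O(k^2)}n^{O(1)}$ time. We are not aware of any later improvement.

We obtain an exponent that is almost linear in $k$. Let $\omega$ be the clique number of the solid graph.

**Theorem 1.** *Every version of URGR can be solved deterministically in $2^{O(k\cdot\min\{\log\log k,\ \log\omega\})}+n^{O(1)}$ time.*

The reductions in [6] turn 3-SAT into instances of linear size and bounded degree. Hence, under the Exponential Time Hypothesis (ETH), no version can be solved in $2^{o(k)}n^{O(1)}$ time, even for bounded $\omega$. Under this hypothesis, the exponent in Theorem 1 is optimal for bounded $\omega$ and within a factor $O(\log\log k)$ of optimal in general. We do not close the latter gap. (Klasing et al. [9] report that a claimed refutation of ETH is being examined. None of our theorems depends on ETH.)

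Theorem 1 follows from two results. The first confirms the conjecture from [6].

**Theorem 2.** *Every version of URGR has a kernel with $O(k)$ vertices and $O(k)$ solid edges.*

Call a digraph a *state* of $D$ if it is a spanning subgraph of $D$ and the strict reachability graph of an undirected temporal graph.

**Theorem 3.** *A digraph with $m$ solid edges has at most $2^{O(m\cdot\min\{\log\log m,\ \log\omega\})}$ states.*

Such a digraph may have $\Theta(m^2)$ arcs, and a matching with $m$ solid edges already has $2^m$ states. The following table compares our bounds with the earlier ones.

| | Erlebach et al. [6] | This paper |
|---|---|---|
| Dependence on $k$ | $k^{O(k^2)}$ | $2^{O(k\log\log k)}$ |
| Dependence on $k$ for bounded $\omega$ | $k^{O(k^2)}$ | $2^{O(k)}$ |
| Kernel | conjectured | $O(k)$ vertices |
| Labels needed | $O(k)$ per edge | $4m$ in total |

**Related work.** Reachability graphs of proper temporal graphs correspond to the elements of the gossip monoid, whose membership problem is NP-complete [8]. Brouwer, Draisma, and Frenk [3] used the orthogonal group to show that a sequence of calls among $n$ people has length at most $\binom n2$ if someone learns something in each call. Our Lemma 6 is a sparse analogue with an elementary proof. Recent work studies two related design problems in which no reachability is forbidden: ordering the edges of a given graph to make it temporally connected [9], and satisfying a set of connectivity requests [1].

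Our kernel uses the finite-state replacement technique of Bodlaender et al. [2]. From [6], we take the constraints on the labels of adjacent edges, the division of the solid graph into pendant trees and paths of the 2-core, and the dynamic program over reachability graphs. The proof of Theorem 3 uses random sampling in the spirit of Clarkson and Shor [5]. It is motivated by the fact that an arrangement of pseudolines can be encoded with a constant number of bits per crossing [7, 10].

**Organization of the paper.** Section 2 fixes notation. Section 3 bounds the total number of labels, proves the $\log\omega$ bound of Theorem 3, and reduces URGR to enumerating states. Section 4 proves the $\log\log m$ bound. Section 5 gives the kernel and the final algorithm.

## 2 Preliminaries

We write $[T]=\{1,\dots,T\}$ and read $\log x$ as $\max\{1,\log_2x\}$.

If edge $uv$ has label $t$, then $(uv,t)$ is a *time edge* at $u$ and at $v$. A temporal walk is *strict* if its labels increase and *non-strict* if they do not decrease. A labeling is *simple* if no edge has two labels, *proper* if adjacent edges share no label, and *happy* if it is both. The six versions of URGR ask for an arbitrary or a simple labeling, with strict or non-strict paths, or for a proper or a happy labeling. A labeling is *admissible* if it meets the restriction of the version at hand. It *realizes* $D$ if its reachability graph is $D$.

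**The solid graph.** The input is a digraph $D=(V,A)$ with $n$ vertices. Its solid graph is $G=(V,E)$, we put $m=|E|$, and $N(v)$ is the neighborhood of $v$ in $G$. A temporal graph whose reachability graph is contained in $D$ labels only edges of $G$. We will use the following immediate fact in all versions.

$(\ast)$ *If $u,w\in N(v)$ are distinct and $(w,u)\notin A$, then every label of $uv$ is at most every label of $vw$.*

**Points.** Consider a temporal graph with labels in $[T]$. A *point* is a pair $(v,t)$ with $v\in V$ and $0\le t\le T$. Let $\preceq$ be the partial order on points and time edges generated by
$$(v,t-1)\preceq(v,t)\qquad\text{and}\qquad(v,t-1)\preceq e\preceq(v,t)$$
for all $v$, all $t\in[T]$, and all time edges $e$ at $v$ with label $t$. For a point or time edge $z$, put $K(z)=\{x\in V:(x,0)\preceq z\}$. For $x\ne y$, there is a strict temporal path from $x$ to $y$ if and only if $x\in K(y,T)$.

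We *name* a time edge by its solid edge and its rank among the labels of that edge. The *local order* at $v$ is the weak order of the named time edges at $v$ by label. The local orders determine the reachability graph.

## 3 Few Labels and an Exponential Algorithm

Fix a temporal graph whose strict reachability graph is a state of $D$.

Let $u\ne v$, and suppose that $f$ is the first time with $u\in K(v,f)$. Each of the points $(v,f-1)$ and $(v,f)$ is called an *entry point of $u$* if it precedes $(u,T)$. In that case, $u$ and $v$ reach each other, so $v\in N(u)$. Thus $u$ has at most $2|N(u)|$ entry points.

For an entry point $q$ of $u$, its *return time* $r_u(q)$ is the first $t$ with $q\preceq(u,t)$. We fix a time edge $e_u(q)$ at $u$ with label $r_u(q)$ and $q\preceq e_u(q)$.

**Lemma 4.** *Let $e$ be a time edge with $(u,0)\preceq e\preceq(u,T)$, and let $x\in K(e)\setminus\{u\}$. Then $u$ has an entry point $q$ with $x\in K(q)$ and $q\preceq e$.*

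*Proof.* Let $t$ be the label of $e$. There are points $(v_0,0)\preceq\dots\preceq(v_{t-1},t-1)\preceq e$ such that $v_0=x$, the vertex $v_{t-1}$ is an endpoint of $e$, and for each $i\in[t-1]$ either $v_{i-1}=v_i$ or $(v_{i-1}v_i,i)$ is a time edge. Put $v_t=v_{t-1}$. Since $u\notin K(v_0,0)$ and $u\in K(v_t,t)$, there is a first $i\ge1$ with $u\in K(v_i,i)$.

If $u\in K(v_{i-1},i)$, take $q=(v_{i-1},i-1)$. Otherwise $v_i\ne v_{i-1}$, so $i<t$ and $(v_{i-1}v_i,i)$ is a time edge. This time edge shows that $u\notin K(v_i,i-1)$, and we take $q=(v_i,i)$. ∎

**Corollary 5.** *If $x\in K(u,t)\setminus K(u,t-1)$, then $u$ has an entry point $q$ with $x\in K(q)$ and $r_u(q)=t$.*

*Proof.* Apply Lemma 4 to a time edge $e$ at $u$ with label $t$ and $x\in K(e)$. Then $r_u(q)\le t$, and equality holds because $x\notin K(u,t-1)$. ∎

**Lemma 6.** *Every state is the strict reachability graph of a temporal graph with at most $4m$ time edges.*

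*Proof.* Keep only the time edges $e_u(q)$, of which there are at most $4m$. We show by induction on $t$ that no set $K(u,t)$ changes. Let $x\in K(u,t)\setminus K(u,t-1)$, take $q$ from Corollary 5, and write $e_u(q)=(uv,t)$. Then $x\in K(v,t-1)$. By induction this remains true, and the time edge $(uv,t)$ was kept. ∎

**Lemma 7.** *The digraph $D$ has at most $2^{O(m\log\omega)}$ states.*

*Proof.* Take a temporal graph as in Lemma 6. There are $2^{O(m)}$ possibilities for the numbers of labels on the edges. Fix one.

For a vertex $v$, consider the neighbors $u$ for which $uv$ is labeled. Let $\trianglelefteq$ be the reflexive and transitive closure, on these neighbors, of the relation "$(w,u)\notin A$" between $u$ and $w$. By $(\ast)$, if $u\trianglelefteq w$ and $u\ne w$, then every label of $uv$ is at most every label of $vw$. Antichains of $\trianglelefteq$ are cliques of $G$. By Dilworth's theorem, these neighbors can therefore be partitioned into at most $\omega$ chains.

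Each chain gives a known list of time edges with non-decreasing labels. The local order at $v$ is a merge of these lists. It is specified by giving, for each position, a list number and a bit saying whether the label equals the previous one. Over all vertices, this gives at most $(2\omega)^{8m}$ possibilities. ∎

**Lemma 8.** *If $D$ has $s$ states, then every version of URGR can be solved on $D$ in $(2^m s\,n)^{O(1)}$ time.*

*Proof.* We build the temporal graph one time step at a time. A configuration is a pair $(R,U)$, where $R$ is the reachability graph so far and $U\subseteq E$ is the set of edges used so far. We start with no arcs and $U=\emptyset$.

A transition appends an edge set $F\subseteq E$ as the next time step. For proper labelings $F$ must be a matching, and for simple labelings $F$ must avoid $U$. The new configuration is determined by $R$, $U$, and $F$, for both strict and non-strict paths. We discard it unless its arcs belong to $A$. A breadth-first search reaches a configuration with $R=D$ if and only if $D$ is realizable.

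Every $R$ that we keep is a state. For non-strict paths, this is seen by repeating each time step $n$ times. So the search visits at most $2^ms$ configurations, each with at most $2^m$ transitions. ∎

## 4 Counting the States

In this section, we complete the proof of Theorem 3 by encoding each state with $O(m\log\log m)$ bits for a decoder that knows $D$.

We may assume that $m$ is large and that $G$ has no isolated vertices. Put $\ell=\lceil\log m\rceil$. Fix a state and a temporal graph for it with at most $4m$ time edges and $T\le4m$. Any vertex, label, or time edge can be written *explicitly* with $O(\ell)$ bits. On average, we can afford only $O(\log\ell)$ bits per time edge.

**Outline of the encoding.** We repeatedly cut the time line of each vertex into shorter pieces, while keeping the number of mutually reachable pairs of pieces below $m\ell^{O(1)}$. Where a cut would create too many such pairs, many temporal paths pass through a small region. We remove that region as a *cluster*.

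The time edges outside the clusters are then so constrained that their local orders are cheap to encode. We do not encode the interior of the clusters. Instead, we replace them by $O(m)$ shortcuts. Randomness is used only to show that a short encoding exists.

### 4.1 Pieces and diamonds

Initially, all time edges are *alive*. Some will *die*, and the others are *survivors*. The order $\preceq$ and the sets $K(z)$ always refer to the whole temporal graph.

A *piece* at $u$ is a nonempty set $P$ consisting of all alive time edges at $u$ whose labels lie in some interval. Let $a_P$ and $b_P$ be its first and last label, and put $P^-=(u,a_P-1)$ and $P^+=(u,b_P)$. The piece is *atomic* if $a_P=b_P$. Its *diamond* is
$$\Diamond P=\{\text{time edges } e: P^-\preceq e\preceq P^+\}\supseteq P.$$

A *subdivision* partitions the alive time edges at each vertex into pieces. Two pieces $P,Q$ at different vertices are *mutual* if $P^-\preceq Q^+$ and $Q^-\preceq P^+$. The definitions give the following facts.

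* **(D1)** If $P$ and $Q$ are at different vertices and $\Diamond P\cap Q\ne\emptyset$, then they are mutual.
* **(D2)** If $\Diamond P$ contains two time edges at $w$, then it contains every time edge at $w$ whose label lies strictly between theirs.
* **(D3)** All labels in $\Diamond P$ lie in $[a_P,b_P]$. In a subdivision, a time edge therefore lies in at most one diamond per vertex. It lies in the diamond of an atomic piece at $u$ only if $u$ is one of its endpoints.

To handle equal labels, we give weights to mutual pairs. A piece $P$ at $u$ is *open for* $Q$ if $Q^-\preceq(u,b_P-1)$ and $(u,a_P)\preceq Q^+$. For mutual pieces, put $\varphi(P,Q)=2^j$, where $j\in\{0,1,2\}$ counts how many of the two are open for the other. For all other pairs, put $\varphi(P,Q)=0$. Shrinking either piece cannot increase $\varphi$.

**Lemma 9.** *Cut a piece $P$ into an earlier piece $P_1$ and a later piece $P_2$. Let $z_1\in P_1$ have label $b_{P_1}$, and let $z_2\in P_2$ have label $a_{P_2}$. Then $\varphi(P_1,Q)+\varphi(P_2,Q)$ exceeds $\varphi(P,Q)$ by at most $4$, and it does not exceed it if $z_1,z_2\notin\Diamond Q$.*

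*Proof.* The first claim follows from monotonicity. For the second, we may assume that $Q$ is mutual with both parts. Then $Q^-\preceq P_1^+\preceq P_2^-\preceq Q^+$, so $P$ is open for $Q$. If $P_i$ were open for $Q$, then $z_i$ would lie in $\Diamond Q$. Hence neither part is open for $Q$, and $\varphi(P_i,Q)\le\varphi(P,Q)/2$ for $i=1,2$. ∎

We place *marks* on the time line of each vertex $u$. There is one mark at the return time of each entry point of $u$. For each $v\in N(u)$ that reaches $u$, there is one mark at the first time $t$ with $v\in K(u,t)$. This gives at most $6m$ marks in total.

For a piece $P$ at $u$, let $\mathrm{wt}(P)$ be the number of marks of $u$ in $[a_P,b_P]$. In a given subdivision, define
$$\mathrm{load}(P)=\ell^5\,\mathrm{wt}(P)+\sum_Q\varphi(P,Q).$$

### 4.2 Forming the clusters

Start with one piece for each vertex that has a time edge. Mutual pieces then belong to adjacent vertices of $G$, so the total load is at most $7m\ell^5$.

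We perform one round for each power of two $\Delta$, in decreasing order. The first value is the least power of two that is at least $7m\ell^5$, and the last is the least one that is at least $\ell^{10}$. There are at most $\ell$ rounds. We maintain the following invariant.

> At the start of round $\Delta$, every non-atomic piece has load at most $\Delta$, and the total load is at most $8m\ell^5$.

Each round has three steps.

**Step 1: Choosing leaders.** Choose a set of non-atomic pieces, called *leaders*, with these properties.

* **(L1)** Every time edge that lies in the diamonds of more than $\Delta/\ell^2$ non-atomic pieces lies in the diamond of a leader.
* **(L2)** Every non-atomic piece is mutual with at most $2\ell^4$ leaders.
* **(L3)** The sum of $\mathrm{load}(P)+1$ over the leaders is at most $32m\ell^9/\Delta$.

To see that such a set exists, select each non-atomic piece independently with probability $\ell^4/\Delta$. Property (L1) fails with probability at most $4me^{-\ell^2}$. There are at most $8m$ pieces, and a non-atomic piece is mutual with at most $\Delta$ others. By the Chernoff bound, (L2) fails with probability at most $8me^{-\ell^4/3}$. By Markov's inequality, (L3) fails with probability at most $1/2$.

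**Step 2: Removing clusters.** Process the leaders in any order. The *cluster* of a leader $P$ consists of the time edges in $\Diamond P$ that are still alive, and these time edges die. Whenever we refer to a leader, we mean the piece as it was at the start of its round, with the load it had then. After all leaders have been processed, delete the dead time edges from the pieces and discard empty pieces. No load increases.

Put $h=\Delta/\ell^2+2$. By (L1) and (D3), every alive time edge now lies in at most $h$ diamonds, and this remains true under further cuts. By Lemma 9, one cut increases the loads of the other pieces by at most $8h$ in total. It increases the total load by at most $16h$.

**Step 3: Cutting.** In the last round, cut all pieces into atomic pieces. This takes at most $8m$ cuts and leaves total load $O(m\ell^8)$. In every other round, choose a set of cuts that minimizes
$$\Psi=\frac{\Delta}{20}\cdot(\text{number of cuts})+\sum_{P\text{ non-atomic}}\max\{0,\ \mathrm{load}(P)-\Delta/4\}.$$

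**Lemma 10.** *The invariant is maintained.*

*Proof.* Let $\Lambda$ be the total load before Step 3. Comparing with the empty set of cuts shows that we make at most $20\Lambda/\Delta$ cuts. So the total load grows by a factor $1+O(\ell^{-2})$. Over at most $\ell$ rounds, it stays below $8m\ell^5$.

Suppose that a resulting non-atomic piece $P$ at $u$ has load $d>\Delta/2$. Distribute this load over the labels of $P$ as follows. The contribution of a mark goes to the first label of $P$ that is not earlier than the mark. The value $\varphi(P,Q)$ goes to the first label $t$ of $P$ with $Q^-\preceq(u,t)$.

Choose a label $t$ of $P$ such that at most $d/2$ is placed before $t$ and at most $d/2$ after $t$. Let $t'$ be the next label of $P$, if there is one. With at most three cuts, split $P$ into a part $P_1$ before $t$, atomic parts at $t$ and $t'$, and a part $P_2$ after $t'$, omitting empty parts.

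Then $\mathrm{load}(P_1)\le d/2$. If $Q$ is mutual with $P_2$ and its value was placed at or before $t$, then $\Diamond Q$ contains the time edges of $P$ with label $t'$. There are at most $h$ such pieces, so $\mathrm{load}(P_2)\le d/2+4h$.

The parts of $P$ therefore contribute at most $d-\Delta/2+4h$ to $\Psi$, whereas $P$ contributed $d-\Delta/4$. The other pieces gain at most $24h$. Altogether, $\Psi$ changes by at most $-\Delta/4+3\Delta/20+28h<0$, a contradiction. ∎

Leaders of round $\Delta$ have load at most $\Delta$. Summing (L3) over all rounds thus gives
$$\sum_P(\mathrm{load}(P)+1)=O(m/\ell),\qquad\sum_P(\mathrm{load}(P)+1)^2=O(m\ell^{10}),\qquad\sum_P\mathrm{wt}(P)^2=O(m),\tag{1}$$
where $P$ ranges over all leaders. The third bound follows from the second.

A *step* of $u$ is a nonempty set consisting of all survivors at $u$ with one given label.

**Lemma 11.** *For each vertex $u$ with a survivor, there is a binary tree $\mathcal T_u$ of pieces of survivors such that the following holds. The root contains all survivors at $u$, every inner node is cut into its two children, and the leaves are the steps of $u$. Moreover, there are at most $m\ell^{11}$ triples $(u,P,v)$ such that $P\in\mathcal T_u$, $v\ne u$, and $\Diamond P$ contains a survivor at $v$.*

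*Proof.* Carry out the cuts of each round in $O(\ell)$ phases, where each phase cuts every piece at its median remaining cut. This gives $O(\ell^2)$ nested subdivisions. Each has total load $O(m\ell^8)$, since the bound of $16h$ per cut holds for cuts in any order.

Intersect all these pieces with the set of survivors, and discard empty sets and duplicates. This yields the trees. By (D1), each triple gives a mutual pair in one of the subdivisions. So there are $O(m\ell^{10})$ triples. ∎

### 4.3 Encoding the survivors

**Lemma 12.** *The local orders of the survivors can be encoded with $O(m\log\ell)$ bits.*

*Proof.* In this proof, survivors are named by their rank among the survivors on the same solid edge. With $O(m)$ bits, we encode the number of survivors on each edge, the sequence of step sizes at each vertex, and the shapes of the trees $\mathcal T_u$. It remains to identify the step of each *incidence* $(e,v)$, where $e$ is a survivor at $v$.

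Suppose that $e$ lies in the step $\sigma$ of $v$ and in the step $\sigma'$ of its other endpoint. Call $(e,v)$ *primary* if $|\sigma'|\le\ell|\sigma|$. We encode which incidences are primary. We also write down the labels of all steps of size greater than $\ell$, of which there are at most $8m/\ell$. This takes $O(m)$ bits.

It now suffices to identify the steps of the primary incidences. Indeed, if $(e,v)$ is not primary, then the other incidence of $e$ is primary and lies in a step of size greater than $\ell$. So the decoder learns the label of $e$. It sorts the non-primary incidences at $v$ by label and fills them into the remaining places of the steps.

*Landmarks.* Select each vertex independently with probability $\ell^{-12}$. Each selected vertex $w$ chooses one uniformly random time edge from each of its steps. These are the *landmarks owned by $w$*, and they form a chain under $\preceq$. We describe every landmark explicitly, including its owner, its label, and its step at both endpoints.

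For a selected vertex $w$ and a node $P$ of some tree, the *record* of $(w,P)$ consists of two numbers: how many landmarks $y$ owned by $w$ satisfy $P^-\preceq y$, and how many satisfy $y\preceq P^+$. Since these landmarks form a chain, the record decides both relations for each of them.

For every selected $w$ and every $u\in N(w)$, we give the record of the root of $\mathcal T_u$. Whenever the diamond of a recorded inner node contains a landmark owned by $w$, we also give the records of its children. By Lemma 11, the expected length of all this information is $\ell^{-12}\cdot O(m\ell^{11})\cdot O(\ell)=O(m)$.

Now let $y$ be a landmark owned by $w$, and let $P\in\mathcal T_u$ for an arbitrary vertex $u$. We claim that the decoder can tell whether $y\in\Diamond P$. If $y\notin\Diamond P$, it can also find a true *verdict*, that is, one of the statements
$$P^-\not\preceq y\qquad\text{or}\qquad y\not\preceq P^+.$$
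There are three cases.

* If $u=w$, the step of $y$ provides the answer.
* If $u\ne w$ and $u\notin N(w)$, then $(u,w)\notin A$ or $(w,u)\notin A$. This gives the first or the second verdict, respectively.
* If $u\in N(w)$, then either $P$ has a record, or it has a recorded ancestor whose diamond does not contain $y$. A verdict for an ancestor also holds for $P$.

*Windows.* Fix an ordered pair $(u,v)$ with $uv\in E$. Call $P\in\mathcal T_u$ *hit* if $\Diamond P$ contains a landmark incident with $v$. The decoder knows which nodes are hit, and all ancestors of a hit node are hit.

The maximal nodes that are not hit, together with the hit leaves, partition the survivors at $u$. Call these nodes *terminal*. Their number is at most one more than the number of hit nodes. Over all pairs $(u,v)$, there are thus at most $2m+m\ell^{11}$ terminal nodes.

For each terminal node, we encode how many survivors on $uv$ it contains. These numbers sum to at most $8m$, so this takes $O(m\log\ell)$ bits. The decoder now knows the terminal node $P$ of each survivor $e=(uv,s)$.

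If $P$ is a hit leaf, then $s$ is the label of a known landmark at $v$, by (D3). Otherwise, every landmark at $v$ has a verdict for $P$. Let $t^-$ be the largest label of a landmark at $v$ with the first verdict, or $0$ if there is none. A landmark $y$ at $v$ with label greater than $s$ satisfies $P^-\preceq e\preceq y$, so $t^-\le s$. A landmark $y$ at $v$ with label less than $s$ satisfies $y\preceq e\preceq P^+$, so it has the first verdict. Hence no landmark at $v$ has a label strictly between $t^-$ and $s$.

In both cases, the decoder knows a *window* for $(e,v)$: an interval that contains $s$ and whose ends are consecutive labels of landmarks at $v$, where $0$ and $\infty$ also count as ends.

*Groups.* A step has *class* $i$ if its size lies in $[2^i,2^{i+1})$. At each vertex $v$, divide the sequence of steps of class $i$ into *groups* of $\ell^{16}$ consecutive members, where the last group may be incomplete. A complete group is *diverse* if its primary incidences involve at least $2^i\ell^{15}$ distinct neighbors of $v$.

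Each such neighbor independently provides a landmark in the group with probability at least $\ell^{-12}/(2^{i+1}\ell)$. So a diverse group has no landmark with probability at most $e^{-\ell^2/2}$. There are at most $8m$ groups. We can therefore fix the random choices such that every diverse group contains a landmark and the landmarks and records take $O(m)$ bits.

For each primary incidence $(e,v)$, we encode the class of its step and the position of this step within its group, using $O(\log\ell)$ bits. We identify the group by the first applicable rule below, and spend two bits to name the rule.

1. The group is the last one of its class at $v$. Nothing more is needed.
2. The group contains a landmark. Then one end of the window of $(e,v)$ lies between the first and the last label of the group. One bit says which end. Together with the class, this identifies the group.
3. The group contains an earlier primary incidence of the same solid edge. Then it is the group of the latest earlier primary incidence of that edge at $v$ with the same class.
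4. Otherwise, we give the group explicitly.

Rule 4 applies only in complete groups that are not diverse, and at most once per neighbor in each. In such a group of class $i$, it costs $O(2^i\ell^{16})$ bits. This is linear in the number of incidences in the group. So rule 4 costs $O(m)$ bits in total. ∎

### 4.4 Replacing the clusters by shortcuts

For each cluster $C$ and each vertex $w$ incident with $C$, call the first and the last label of $C$ at $w$ *break times* of $w$. A *gap* of $w$ is a maximal interval of $[T]$ without break times.

The time edges at $w$ within a gap either all survive or all belong to one cluster. To see this, let $C$ be the first cluster that contains one of them. Then $C$ has time edges at $w$ both before and after the gap. By (D2), it takes all time edges at $w$ in the gap.

We partition $[T]$ into *blocks* of $w$. A gap that contains a dead time edge at $w$ is a *hidden* block, and every other time is a block by itself. A *segment* of a cluster $C$ is a pair $(w,[a,b])$ such that $[a,b]$ is a block of $w$ in which $C$ has a time edge at $w$. Its *tail* is $(w,a-1)$ and its *head* is $(w,b)$. Let $N_C$ be the number of segments of $C$.

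**Lemma 13.** *We have $\sum_CN_C=O(m/\ell)$ and $\sum_CN_C^2=O(m\ell^{20})$.*

*Proof.* Let $P$ be the leader of $C$. By (D1) and (D3), every piece of that round that meets $C$ is $P$ itself or is mutual with $P$. There are at most $\mathrm{load}(P)+1$ such pieces. By (1), there are $O(m/\ell)$ pairs of a cluster and an incident vertex. Hence there are $O(m/\ell)$ break times and hidden blocks.

A hidden block belongs to one cluster. Now consider a break time $t$ of $w$. If a cluster has a time edge at $w$ with label $t$, and $t$ is neither its first nor its last label at $w$, then it takes all remaining time edges at $w$ with that label. So at most one cluster is of this kind. The first bound follows.

For the second bound, consider a piece $Q$ at $w$, from the round of $P$, that meets $C$. If $Q$ is atomic, then $C\cap Q$ lies in one block of $w$. Otherwise, consider a break time of $w$ strictly between the first and the last label of $C\cap Q$. By (D2), it stems from a cluster $C'$ formed before $C$.

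Let $Q'\supseteq Q$ be the piece at $w$ from the round of $C'$. It is non-atomic, and it contains the time edge of $C'$ that causes the break. So the leader of $C'$ is $Q'$ or is mutual with $Q'$. By (L2), there are at most $\ell(2\ell^4+1)$ such clusters over all rounds. Thus $C\cap Q$ meets $O(\ell^5)$ blocks of $w$, and $N_C=O(\ell^5(\mathrm{load}(P)+1))$. Now apply (1). ∎

**Lemma 14.** *Let $C$ be a cluster with leader $P$, let $e\in C$, and let $q\preceq e$ be a point. Suppose that $q=P^-$ or that $q$ is an entry point of a vertex $w\in K(P^-)$. Then some segment of $C$ has a tail $p$ with $q\preceq p\preceq e$.*

*Proof.* Choose $e'\in C$ with $q\preceq e'\preceq e$ and with smallest label $t$. Let $v$ be an endpoint of $e'$ with $q\preceq(v,t-1)$, and let $[a,b]$ be the block of $v$ that contains $t$. If $q\preceq(v,a-1)$, then we are done.

Otherwise $a<t$, so the block is hidden and belongs to $C$. Let $s\in[a,t-1]$ be the first time with $q\preceq(v,s)$. If $q\ne(v,s)$, then $q$ precedes a time edge at $v$ with label $s$. That time edge belongs to $C$, contradicting the choice of $e'$. Hence $q=(v,s)$.

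Since the block is hidden, $C$ has a time edge at $v$ before time $a$. Thus $P^-\preceq(v,a-1)$. This excludes $q=P^-$. It also gives $w\in K(v,a-1)$, so all entry points of $w$ on $v$ have time at most $a-1$. This is a contradiction. ∎

We now define a digraph $H$. Its nodes are the points $(w,0)$ and the points $(w,b)$ for which $b$ ends a block of $w$. It has an arc $(w,a-1)\to(w,b)$ for each block $[a,b]$ of $w$. For each survivor $(vw,t)$, it has the arcs $(v,t-1)\to(w,t)$ and $(w,t-1)\to(v,t)$.

In addition, $H$ has two kinds of *shortcuts*. Let $C$ be a cluster whose leader $P$ is at $u$. A vertex $w$ incident with $C$ is *old* for $C$ if $w\in K(P^-)$, and *new* otherwise.

* **Old vertices.** Let $w$ be old for $C$, and let $q$ be an entry point of $w$ with $e_w(q)\in C$. Apply Lemma 14 to $q$ and $e_w(q)$. Add an arc from the resulting tail to the head of the segment at $w$ that contains $e_w(q)$.
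* **New vertices.** Let $w$ be new for $C$. Let $q$ be either $P^-$ or an entry point of $u$ with $r_u(q)\in[a_P,b_P]$. If $q$ precedes a time edge of $C$ at $w$, let $e^*$ be one with smallest label. Apply Lemma 14 to $q$ and $e^*$, which is possible because $u\in K(P^-)$. Add an arc from the resulting tail to the head of the segment at $w$ that contains $e^*$.

There are at most $4m$ shortcuts of the first kind. A new vertex $w$ is reached from $u$ and lies in $K(P^+)\setminus K(P^-)$. So $w\in N(u)$, and $w$ causes a mark of $u$ in $[a_P,b_P]$. Hence $C$ has at most $\mathrm{wt}(P)(\mathrm{wt}(P)+1)$ shortcuts of the second kind. By (1), there are $O(m)$ shortcuts in total.

**Lemma 15.** *For every node $p$ of $H$ and every vertex $x$, there is a path from $(x,0)$ to $p$ in $H$ if and only if $x\in K(p)$.*

*Proof.* All arcs of $H$ respect $\preceq$, which proves one direction. For the other, let $x\in K(w,b)$ for a node $(w,b)$. We use induction on $b$, and the case $b=0$ is trivial.

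Let $[a,b]$ be the block of $w$ that ends at $b$. By induction, we may assume that $x\notin K(w,a-1)$. By Corollary 5, $w$ has an entry point $q$ with $x\in K(q)$ and $r_w(q)\in[a,b]$. Put $e=e_w(q)$.

If $e$ is a survivor, then $e=(vw,b)$ and $x\in K(v,b-1)$ for some $v$. Apply induction to $(v,b-1)$.

Otherwise, $e$ lies in a cluster $C$, whose leader $P$ is at some vertex $u$. If $w$ is old for $C$, then the shortcut for $q$ leads from a tail $p\succeq q$ to $(w,b)$. This tail has time less than $b$ and satisfies $x\in K(p)$, so induction applies.

Finally, let $w$ be new for $C$. If $x\in K(P^-)$, put $q'=P^-$. Otherwise, Lemma 4 gives an entry point $q'$ of $u$ with $x\in K(q')$ and $q'\preceq e$. Its return time lies in $[a_P,b_P]$, because $e\preceq P^+$ and $x\notin K(P^-)$. In either case, the shortcut for $w$ and $q'$ leads from a tail $p\succeq q'$ of time less than $b$ to a node of $w$ of time at most $b$. Again, induction applies. ∎

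*Proof of Theorem 3.* By Lemma 7, only the $\log\log m$ bound remains. By Lemma 15, the state is determined by $H$. Blocks without time edges can be contracted, so it suffices to encode the following three items.

1. The local orders of the survivors. By Lemma 12, this takes $O(m\log\ell)$ bits.
2. For each segment, its cluster, its vertex, its block, and the position of that block relative to the steps of the vertex. By Lemma 13, this takes $O(m/\ell)\cdot O(\ell)=O(m)$ bits.
3. The shortcuts. Each joins two segments of the same cluster. So we choose $O(m)$ out of $O(m\ell^{20})$ pairs, which takes $O(m\log\ell)$ bits.

The total is $O(m\log\log m)$ bits. ∎

## 5 A Linear Kernel for the Feedback Edge Set Number

Fix one of the six versions. We show that every large tree-like part of the instance contains a part that can be replaced by a smaller one.

### 5.1 Replacing protrusions

For $S\subseteq V$, let $B$ be the set of vertices outside $S$ that have a solid neighbor in $S$. Call a solid edge *inside* if it has an endpoint in $S$, and *outside* otherwise.

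**Definition 16.** The set $S$ is a *protrusion* if the following conditions hold.

1. We have $1\le|B|\le2$, and the inside edges form a tree on $S\cup B$.
2. For all $v\in B$ and $u\in N(v)\setminus S$, no vertex of $N(v)\cap S$ has an arc to $u$, or no vertex of $N(v)\cap S$ has an arc from $u$.

Consider a labeling $\mu$ of the inside edges. For $v\in B$, let $\alpha_v$ and $\beta_v$ be the smallest and the largest label on inside edges at $v$, if there are any. The *port* of an inside time edge at $v$ with label $t$ records $v$, whether $t=\alpha_v$, and whether $t=\beta_v$. At most six ports occur.

An *inside walk* is a nonempty temporal walk on inside edges. If it starts or ends in $B$, then it has a start or end port. Let $\Gamma$ be the set of pairs of ports joined by an inside walk. For $x\in S$, let $\mathrm{Out}(x)$ be the set of end ports of inside walks from $x$ to $B$. Define $\mathrm{In}(x)$ symmetrically.

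Suppose that we extend $\mu$ to the outside edges such that no outside edge at any $v\in B$ has a label strictly between $\alpha_v$ and $\beta_v$. By $(\ast)$ and condition 2, every realization of $D$ has this form. Whether an outside time edge can directly precede or follow an inside time edge at $v$ then depends on the latter only through its port.

Call $\Gamma$, the outside labels, and the values $\alpha_v,\beta_v$ the *environment*. Splitting a temporal walk into maximal inside and outside subwalks gives three facts.

* **(P1)** The environment determines reachability between vertices of $V\setminus S$.
* **(P2)** The environment and $\mathrm{Out}(x)$ determine which vertices of $V\setminus S$ are reached from $x\in S$. The environment and $\mathrm{In}(x)$ determine which of them reach $x$.
* **(P3)** The environment determines a relation $\rho$ on ports such that, for distinct $x,y\in S$, the vertex $x$ reaches $y$ if and only if there is an inside walk from $x$ to $y$ or $\rho\cap(\mathrm{Out}(x)\times\mathrm{In}(y))\ne\emptyset$.

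In (P3), $\rho$ consists of the pairs of ports that can be linked by a walk that starts and ends with an outside edge.

Give two vertices of $S$ the same *color* if they have the same in-neighbors and the same out-neighbors in $V\setminus S$. By (P2), a realizable instance has at most $2^{12}$ colors in any protrusion.

A *template* consists of an ordered boundary $B$ of one or two vertices, a digraph on a set $S$, a coloring $\chi\colon S\to[2^{12}]$, and, for each color that is used, the subset of $B$ to which its vertices have solid edges. We require that the inside edges form a tree on $S\cup B$. The *size* of the template is $|S|$.

The *profile* of an admissible labeling $\mu$ of the inside edges of a template consists of:

* which of the values $\alpha_v,\beta_v$ exist, and their weak order;
* the set $\Gamma$;
* the set $\{(\chi(x),\mathrm{Out}(x),\mathrm{In}(x)):x\in S\}$;
* the set of all relations $\rho$ for which the rule in (P3) produces exactly the digraph on $S$.

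Two templates are *equivalent* if they have the same boundary size, the same used colors with the same subsets of $B$, and the same set of profiles. There are finitely many equivalence classes. Fix a constant $c\ge1$ such that every class has a member of size at most $c$.

To *replace* a protrusion $S$ by an equivalent template on a set $S'$, we delete $S$ and insert the digraph on $S'$. Each new vertex receives the arcs to and from $V\setminus S$ that belong to its color.

**Lemma 17.** *Replacing a protrusion by an equivalent template preserves realizability and the feedback edge set number. It creates no clique of more than three vertices in the solid graph.*

*Proof.* The same colors occur next to each $v\in B$ before and after the replacement. So $S'$ is a protrusion of the new instance $D'$, with boundary $B$. Exchanging one tree through $B$ for another preserves the feedback edge set number. A clique that meets $S'$ has at most three vertices, because the inside edges form a tree.

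By symmetry, it remains to turn a realization of $D$ into one of $D'$. Let $\mu$ be its restriction to the inside edges. Choose an admissible labeling $\mu'$ of the new template with the same profile. After an order-preserving change of labels, using rational labels temporarily, $\mu'$ has the same values $\alpha_v,\beta_v$ as $\mu$.

Combine $\mu'$ with the old outside labels. The result is admissible. In particular, if the old labeling was proper, then the outside labels at $v$ avoid $[\alpha_v,\beta_v]$, so the new labeling is proper as well.

The environment is unchanged. By (P1), all pairs in $V\setminus S$ have the correct reachability. Each $x'\in S'$ has the same color and the same sets $\mathrm{Out}$ and $\mathrm{In}$ as some $x\in S$. By (P2), all pairs with one vertex in $S'$ are correct. Finally, the relation $\rho$ of (P3) produces $D[S]$ under $\mu$. Since the profiles agree, it produces $D'[S']$ under $\mu'$. ∎

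### 5.2 The size of a reduced instance

Put $c'=4(c+1)^3$. We apply the following rules exhaustively.

1. If an arc joins different components of $G$, reject.
2. If a component of $G$ is a tree with at most $c+1$ vertices, solve it by brute force. Delete it if it is realizable, and reject otherwise.
3. Let $S$ be a protrusion with $c<|S|\le c'$. If it has more than $2^{12}$ colors, reject. Otherwise, replace it by an equivalent template of size at most $c$.

For rule 3, we try all vertex sets of size at most $c'$ and look up the replacement in a fixed finite table. Every application of a rule rejects or removes vertices. So the procedure takes polynomial time.

**Lemma 18.** *A realizable instance to which no rule applies has $O(k)$ vertices.*

*Proof.* Fix a realization. A *pendant tree* at $v$ is a component of $G-v$ that is a tree and is joined to $v$ by exactly one edge. Its vertex adjacent to $v$ is its *root*. It is *small* if it has at most $c$ vertices.

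*Claim. If $v$ has $q$ small pendant trees and $r$ neighbors that are not roots of these trees, then $q<(c+1)(r+1)$.*

The edges from $v$ to the $q$ roots are bridges, so they are labeled. No two roots are adjacent in $G$. By $(\ast)$, we can number the roots $b_1,\dots,b_q$ such that every label of $vb_i$ is at most every label of $vb_j$ whenever $i<j$. For $i<j$, there is then no arc $(b_j,b_i)$. This is clear for strict paths. For non-strict paths, such an arc would require a common label and would make $b_ib_j$ solid.

Let $u$ be one of the other $r$ neighbors. The indices $i$ with $(b_i,u)\in A$ form a prefix of $[q]$, because the first edge of a temporal path from $b_i$ to $u$ can be exchanged for any earlier bridge in our numbering. Similarly, the indices with $(u,b_i)\in A$ form a suffix. The prefix and the suffix are disjoint, since $b_iu$ is not solid.

Suppose that $q\ge(c+1)(r+1)$, and take $r+1$ disjoint runs of $c+1$ consecutive indices. For each $u$, at most one run meets both its prefix and its suffix. So some run does this for no $u$. The union of its trees is a protrusion with boundary $\{v\}$ and with between $c+1$ and $c(c+1)$ vertices. Then rule 3 applies, a contradiction. This proves the claim.

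Next, all pendant trees are small. Otherwise, take a smallest one that is not. By the claim, its root has fewer than $2(c+1)$ subtrees, all of them small. So the tree has at most $1+2c(c+1)\le c'$ vertices. It is attached by a bridge, which lies in no triangle, so it is a protrusion. Again, rule 3 applies.

In particular, a component of $G$ that is a tree has at most $c+1$ vertices, and rule 2 has removed it. Thus $G$ consists of its 2-core together with small pendant trees. By the claim, a vertex of degree $d$ in the 2-core carries fewer than $c(c+1)(d+1)$ further vertices.

Suppose that the 2-core contains a path of $c+3$ vertices that all have degree two in it. Take the $c+1$ inner vertices together with their pendant trees. This set has more than $c$ and at most $c'$ vertices. It has two boundary vertices, and the two edges joining it to them lie in no triangle. So it is a protrusion, which is impossible.

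The 2-core has at most $2k$ vertices of degree at least three. Its other vertices form $O(k)$ paths and cycles, each with at most $c+2$ vertices. Hence the 2-core has $O(k)$ vertices and edges, and $G$ has $O(k)$ vertices. ∎

### 5.3 The final algorithm

*Proof of Theorem 2.* Apply the three rules exhaustively. They are correct by (P2) and Lemma 17, and they preserve $k$. If a rule rejects, or if the reduced instance exceeds the bound of Lemma 18, output a fixed no-instance. Otherwise, output the reduced instance. It has $O(k)$ vertices and therefore $O(k)$ solid edges. ∎

*Proof of Theorem 1.* Compute the kernel in polynomial time, stopping if it rejects. The reduced instance has $O(k)$ solid edges, and its clique number is at most $\max\{3,\omega\}$ by Lemma 17. By Theorem 3, it has $2^{O(k\cdot\min\{\log\log k,\ \log\omega\})}$ states. Now apply Lemma 8. ∎

## 6 Conclusion

All six versions of URGR have a linear kernel for the feedback edge set number $k$ of the solid graph and can be solved in $2^{O(k\log\log k)}+n^{O(1)}$ time. For bounded clique number, which includes triangle-free and planar solid graphs, the dependence on $k$ is single-exponential.

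The main remaining question is whether $2^{O(k)}n^{O(1)}$ time is possible in general. It would suffice to show that a digraph with $m$ solid edges has $2^{O(m)}$ states. The same algorithm would then achieve this bound without modification. Our encoding loses a factor $\log\log m$ because it allows $m\log^{O(1)}m$ mutual pairs of pieces, and we do not know how to avoid this.

The constant $c$ of the kernel comes from a finiteness argument, and we have not bounded it. Explicit reduction rules with small constants would be useful.
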